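# Regularity without loss of exponent in the obstacle problem for functions of least gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziemer and Zumbrun proved that, in a $C^2$ domain of positive mean curvature, the least gradient obstacle problem has a solution with half the Hölder exponent of the boundary data. We show that no loss occurs in the interior: in every dimension, the solution has locally the same modulus of continuity as the data and obstacle. The domain need only be Lipschitz and weakly mean convex, with $C^{1,1}$ boundary near any points where the obstacle meets the data. In $C^2$ domains of positive mean curvature we obtain a sharp global estimate, in which the only loss is in the normal direction at the boundary. We also remove the $C^2$ hypothesis from the Ziemer–Zumbrun estimate.

## 1. Introduction

When $p>1$, minimizers of $\int|Du|^p$ are smoother in the interior than their boundary values. Nothing of the kind is true for $p=1$, since every monotone function of one coordinate is a minimizer. The most one can ask is that a minimizer inherit the continuity of its data. We study this question for
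$$
\inf\{\|Du\|(\Omega):u\in C^0(\overline\Omega)\cap BV(\Omega),\ u\ge\psi\text{ in }\Omega,\ u=g\text{ on }\partial\Omega\}.\tag{1.1}
$$
Throughout, $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded Lipschitz domain, $g$ and $\psi$ are continuous, and $\psi\le g$ on $\partial\Omega$. The unconstrained problem corresponds to a constant $\psi<\min g$.

Sternberg, Williams and Ziemer [SWZ] solved the unconstrained problem when $\partial\Omega$ has nonnegative mean curvature in a weak sense and is nowhere locally area-minimizing. Ziemer and Zumbrun [ZZ] solved (1.1) under the same conditions. For $C^2$ boundaries of positive mean curvature they proved
$$
g\in C^{0,\alpha},\quad\psi\in C^{0,\alpha/2}\quad\Longrightarrow\quad u\in C^{0,\alpha/2}(\overline\Omega),\tag{1.2}
$$
extending the corresponding estimate of [SWZ]. Later Hölder estimates for anisotropic integrands [FM] and for problems with a forcing term [D] have the same exponent $\alpha/2$, or $(1+\alpha)/2$ for $C^{1,\alpha}$ data. In particular, they require $g\in C^{1,1}$ to give a Lipschitz solution. The same is true of the planar estimates in [DS].

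We prove that if $g$ and $\psi$ have modulus of continuity $\omega$, then
$$
|u(x)-u(y)|\le C_K\,\omega(|x-y|)\qquad\text{for }x,y\in K\subset\subset\Omega\tag{1.3}
$$
(Theorem 6.2). Thus $C^{0,\alpha}$ data and obstacle give a $C^{0,\alpha}_{\rm loc}$ solution for all $0<\alpha\le1$. The assumptions are that $\Omega$ is weakly mean convex, as it is in the existence theorems above, and that

> **(H)** $\partial\Omega$ is of class $C^{1,1}$ near each boundary point at which $\psi=g$.

Condition (H) holds for every obstacle in the domains of (1.2). It is vacuous if $\psi<g$ on $\partial\Omega$, and in particular for the unconstrained problem. We have not been able to remove it in the remaining case.

For the domains of (1.2) we also locate the loss. With $d=\operatorname{dist}(\cdot,\partial\Omega)$, Theorem 6.3 gives
$$
|u(x)-u(y)|\le C\,\omega\Big(|x-y|+\big|\sqrt{d(x)}-\sqrt{d(y)}\big|\Big)\qquad\text{for }x,y\in\overline\Omega.\tag{1.4}
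$$
Theorem 6.4 extends (1.2) itself to Lipschitz domains. The examples of Section 7 show that (1.3) and (1.4) are optimal and that mean convexity cannot be dropped.

The loss in (1.2) comes from level surfaces that meet $\partial\Omega$ at a small angle. In a convex planar domain, a chord that reaches a fixed compact set is transversal to the boundary. In higher dimensions a level surface can reach the interior and still be almost tangent to $\partial\Omega$ along an irregular edge. We handle this in two steps. First we show that a function of Kulkarni and Pinkall [KP] is a Lipschitz barrier for all minimal hypersurfaces in a mean convex domain. Then, on minimal graphs approximating $u$, we compare the gradient of a function below this barrier with a positive Jacobi field.

## 2. Preliminaries

We use the standard theory of the perimeter $P(E,U)$, cf. [Gi]. A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

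A set $F$ is *superminimizing* in an open set $U$ if $P(F,U')\le P(F\cup A,U')$ whenever $A\subset\subset U'\subset\subset U$. Its complement is then *subminimizing*. A continuous $v\in BV_{\rm loc}(U)$ is a *supersolution* if every set $\{v>t\}$ is superminimizing, and a *subsolution* if $-v$ is a supersolution.

A sufficient condition for $v$ to be a supersolution is
$$
\|Dv\|(U')\le\|D(v+\phi)\|(U')\quad\text{for all }U'\subset\subset U,\ \ 0\le\phi\in C^0_c(U')\cap BV.\tag{2.1}
$$
This is the one-sided form of [BDG, Theorem 1] and has the same proof. Indeed, (2.1) extends to discontinuous $\phi$ by mollification, passes to truncations of $v$ by the co-area formula, and is stable under $L^1_{\rm loc}$ limits. Hence a solution of (1.1) is a supersolution in $\Omega$. By convexity of the total variation, it is a subsolution in $\{u>\psi\}$.

Set
$$
\mathcal Th=\max_{|e|=1}\,(\Delta h-D^2h(e,e)).
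$$
This operator is convex and positively homogeneous. If $\mathcal Th\le-b\le0$, averaging over $e$ gives $\Delta h\le-b$, and therefore
$$
\Delta h-D^2h(\xi,\xi)\le-b\qquad\text{for all }|\xi|\le1.\tag{2.2}
$$
In particular, if $h\in C^{1,1}_{\rm loc}$ and $\mathcal Th\le0$ a.e., then $\operatorname{div}(Dh/\sqrt{\varepsilon^2+|Dh|^2})\le0$ for every $\varepsilon>0$. Letting $\varepsilon\to0$ shows that $h$ satisfies (2.1).

We say that $\partial\Omega$ has *mean curvature at least* $a\ge0$ if $\Delta d\le-a$ in $\Omega$ in the sense of distributions. When $a=0$ we call $\Omega$ *mean convex*. For $C^2$ boundaries this agrees with the classical condition on the sum of the principal curvatures, cf. [LLL]. The following standard argument shows that the domains of [SWZ] and [ZZ] are mean convex.

**2.1 Lemma.** *Suppose each point of $\partial\Omega$ is the center of a ball $B$ such that $P(\Omega,\mathbb R^n)\le P(\Omega\cup A,\mathbb R^n)$ for all $A\subset\subset B$. Then $\Omega$ is mean convex.*

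*Proof.* Otherwise some smooth $\varphi$ touches $d$ strictly from below at a point $x\in\Omega$, with $\Delta\varphi(x)>0$. Let $y$ be a nearest boundary point and $e=(x-y)/d(x)$. Since $\varphi\le|\cdot-y|$, we have $D\varphi(x)=e$ and $D^2\varphi(x)(e,e)\le0$.

Put $\phi=\varphi(\cdot+x-y)-d(x)$ and $X=D\phi/|D\phi|$. Near $y$ we have $\operatorname{div}X>0$, and $\phi<0$ outside $\Omega\cup\{y\}$. For small $\tau>0$, the set $A=\{\phi>-\tau\}\setminus\Omega$ therefore has positive measure and is compactly contained in a small ball about $y$. For almost all such $\tau$, the Gauss–Green theorem gives
$$
0<\int_A\operatorname{div}X\le P(\Omega,\mathbb R^n)-P(\Omega\cup A,\mathbb R^n),
$$
a contradiction. $\square$

We will also use the classical solvability of the least area obstacle problem; see [Ge] and [KS, Chapter IV].

**2.2 Theorem.** *Let $G$ be a bounded open set with smooth boundary of positive mean curvature, and let $\varphi<\gamma$ be smooth on $\overline G$. There is a function $v$, belonging to $W^{2,p}(G)$ for all $p<\infty$, which minimizes $\int_G\sqrt{1+|Dv|^2}$ subject to $v\ge\varphi$ in $G$ and $v=\gamma$ on $\partial G$. It is a supersolution of the minimal surface equation. Off the contact set $\{v=\varphi\}$ it is a solution, smooth up to $\partial G$.*

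## 3. A comparison principle

The next result implies uniqueness for (1.1), a question raised in [ZZ]. Comparison and uniqueness theorems for domains with connected boundary are given in [FM]. We need arbitrary open sets, and include a short proof.

**3.1 Theorem.** *Let $U$ be bounded and open, and let $u,v\in C^0(\overline U)$ satisfy $u\le v$ on $\partial U$. If $u$ is a subsolution and $v$ is a supersolution in $\{u>v\}$, then $u\le v$.*

*Proof.* Suppose not, and replace $U$ by $\{u>v\}$. Choose $c>0$ so that $V=\{u>v+c\}$ is nonempty. Since $u-v=c$ on $\partial V$, one of $u,v$ is not locally constant in $V$. By symmetry we may assume it is $v$.

The co-area formula provides $s$ and a point $x\in V$ in the reduced boundary of $F=\{v>s\}$. The subminimizing set $E=\{u\ge s+c\}$ contains a ball $B\subset V$ about $x$.

Choose $U'$ with $\{u\ge v+c/2\}\subset\subset U'\subset\subset U$. Let $\Phi$ be a small rotation about $x$ that moves the normal of $F$ at $x$. Then $F$ and $\Phi F$ are superminimizing near $\overline{U'}$. Within $U'$, both $E\setminus F$ and $E\setminus\Phi F$ lie in $\{u\ge v+c/2\}$. Two applications of the inequality $P(A\cap A')+P(A\cup A')\le P(A)+P(A')$ give
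$$
P(E\cap F\cap\Phi F,U')\le P(E\cap F,U')\le P(E,U').
$$
Any compactly supported variation of $E\cap F\cap\Phi F$ in $B$ is an inward variation of $E$, so its perimeter in $U'$ is at least $P(E,U')$. Thus $F\cap\Phi F$ is area-minimizing in $B$. Its blow-up at $x$ is a wedge of angle strictly between $0$ and $\pi$, which is not area-minimizing. This is a contradiction. $\square$

## 4. Construction of a defining function

For a ball $B=B(z,R)$ put $\varrho_B(x)=(R^2-|x-z|^2)/(2R)$, and define
$$
\varrho(x)=\max\{\varrho_B(x):B\subset\Omega\}\quad(x\in\Omega),\qquad\varrho=0\ \text{ outside }\Omega.
$$
The reciprocal of $\varrho$ is the density of the Kulkarni–Pinkall metric. Part (i) below is known from [KP]; the point is (ii), which says that $-\varrho$ is $(n-1)$-plurisubharmonic in the sense of [HL]. For smooth domains, such defining functions were constructed by Forstnerič [F]. Our use of reflections follows Andrews' noncollapsing argument [A].

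**4.1 Theorem.**

(i) *The function $\varrho$ is $1$-Lipschitz, belongs to $C^{1,1}_{\rm loc}(\Omega)$, and satisfies $d/2\le\varrho\le d$ in $\Omega$. The maximizing ball at $x$ is unique, has radius $R(x)\ge d(x)$, and touches $\partial\Omega$ at least twice.*

(ii) *If $\partial\Omega$ has mean curvature at least $a\ge0$, then $\mathcal T\varrho\le-a/2$ a.e. in $\Omega$.*

*Proof.* Each $\varrho_B^+$ is $1$-Lipschitz, vanishes outside $\Omega$, and is at most $R/2$. Together with the choice $B=B(x,d(x))$, this gives the bounds in (i).

The inversion $I_x(p)=2(p-x)/|p-x|^2$ maps the complement of a ball $B\ni x$, including $\infty$, onto the closed ball with center $-D\varrho_B(x)/\varrho_B(x)$ and radius $1/\varrho_B(x)$. Thus $1/\varrho(x)$ is the circumradius of $I_x(\mathbb R^n\setminus\Omega)$. The smallest enclosing ball is unique, and its center is a convex combination of contact points. For the maximizing ball $B$ we therefore have
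$$
-\frac{D\varrho_B(x)}{\varrho(x)}=\sum_j\lambda_jI_x(y_j),\qquad y_j\in\partial B\cap\partial\Omega,\quad\lambda_j>0,\quad\sum_j\lambda_j=1,\tag{4.1}
$$
with at least two points $y_j$.

It follows that $\varrho(x)^{-2}$ is the largest variance of $I_x$ with respect to a probability measure on $\partial\Omega$. Hence $\varrho^{-2}$ is locally semiconvex and $\varrho$ is locally semiconcave. As a supremum of the $\varrho_B$, it is also locally semiconvex. This proves (i). The ball $B$ is determined by $\varrho(x)$ and $D\varrho(x)$, and depends on $x$ in a locally Lipschitz way.

For (ii), let $\varrho$ be twice differentiable at $x$. Since $\varrho_B$ touches $\varrho$ from below, $D^2\varrho(x)\ge-I/R$. It is therefore enough to prove
$$
\Delta\varrho(x)\le-1/R-a/2.\tag{4.2}
$$
After translating and rescaling, we may assume $B=B(0,1)$.

Put $\mu_j=2\varrho(x)^2\lambda_j/|y_j-x|^2$ and $\mu=\sum\mu_j$. By (4.1), $\sum\mu_j(y_j-x)=\varrho(x)x$. Also $\sum\mu_j|y_j-x|^2=2\varrho(x)^2$. Since $|y_j|=1$, these identities yield
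$$
\mu=\tfrac12(1+|x|^2)\in[\tfrac12,1),\qquad\sum_j\mu_jy_j=x.
$$

Let $B(z,1+\tau)$ be the maximizing ball at $x+\xi$, so that $z,\tau=O(|\xi|)$. With $\zeta=z+\tau x$, direct expansion gives
$$
\varrho(x+\xi)-\varrho(x)+x\cdot\xi=\sum_j\mu_j(\tau+y_j\cdot z)-\frac{|\xi-\zeta|^2}{2(1+\tau)}.\tag{4.3}
$$
The sum is thus $O(|\xi|^2)$. Each term is at most $O(|\xi|^2)$, because $y_j\notin B(z,1+\tau)$. Consequently
$$
y_j\cdot z=-\tau+O(|\xi|^2),\qquad x\cdot z=-\mu\tau+O(|\xi|^2),
$$
and so $\zeta\cdot(y_j-x)=-\frac\tau2|y_j-x|^2+O(|\xi|^2)$.

Let $O_j$ be reflection in $(y_j-x)^\perp$, and put $\xi_j=O_j\xi$. The last identity says that $O_j\zeta=z+\tau y_j+O(|\xi|^2)$. If $\perp$ denotes the component orthogonal to $y_j$, we obtain
$$
|(\xi_j-z)^\perp|^2=|\xi-\zeta|^2-(\xi_j\cdot y_j)^2+O(|\xi|^3).\tag{4.4}
$$

Now let $p_j=\mu y_j$, so that $d(p_j)=1-\mu$. Since $B(z,1+\tau)\subset\Omega$, we have $d(p_j+\xi_j)\ge1+\tau-|p_j+\xi_j-z|$. Expanding the last term gives
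$$
\tau+y_j\cdot z\le d(p_j+\xi_j)-d(p_j)+y_j\cdot\xi_j+\frac{|(\xi_j-z)^\perp|^2}{2\mu}+O(|\xi|^3).
$$
Insert this and (4.4) into (4.3). The terms $|\xi-\zeta|^2$ cancel up to $O(|\xi|^3)$, and the left side of (4.3) is at most
$$
\sum_j\mu_j\Big[d(p_j+\xi_j)-d(p_j)+y_j\cdot\xi_j-\frac{(\xi_j\cdot y_j)^2}{2\mu}\Big]+O(|\xi|^3).
$$
Average over $|\xi|<t$, use the mean value inequality for $\Delta d\le-a$, and let $t\to0$. The result is $\Delta\varrho(x)\le-\mu a-1$, which implies (4.2). $\square$

For $\Lambda\ge1$, call a triple $(G,h,S)$ *$\Lambda$-admissible* if the following hold.

(a) $h\in C^\infty(\mathbb R^n)$, $|Dh|\le\Lambda$, $G=\{h>0\}\subset B(0,\Lambda)$, $Dh\ne0$ on $\partial G$, and $H^{n-1}(\partial G)\le\Lambda$.

(b) $\mathcal Th<-h^2/\Lambda$ on $\overline G$.

(c) $S\subset G$ is open, and for $x\in S$ and $p\in\overline G$,
$$
h(p)\ge\pi_x(p):=h(x)+Dh(x)\cdot(p-x)-\Lambda|p-x|^2.
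$$

By (b), $\partial G$ has positive mean curvature.

**4.2 Lemma.** *Let $\Omega$ be mean convex, let $\mathcal C\subset\overline\Omega$ be compact, and suppose $\partial\Omega$ is $C^{1,1}$ near $\mathcal C\cap\partial\Omega$. There are $r,\Lambda>0$ and, for all small $\varepsilon>0$, $\Lambda$-admissible triples with*
$$
G\subset\subset\Omega,\qquad S=\{x\in G:\operatorname{dist}(x,\mathcal C)<r\}.
$$
*As $\varepsilon\to0$, $h$ converges uniformly to a function $h_0$ which is positive in $\Omega$.*

*Proof.* Near a $C^{1,1}$ portion of the boundary, a sufficiently small ball in $\Omega$ touches $\partial\Omega$ at most once. By Theorem 4.1(i), there is $r>0$ such that $R(x)\ge r$ whenever $\operatorname{dist}(x,\mathcal C)<2r$.

Let $q=q_0-|x|^2$, with $q_0$ chosen so that $q\ge1$ on $\overline\Omega$. Put $h_0=\varrho q/(\varrho+q)$ in $\Omega$ and $h_0=0$ elsewhere. This function is Lipschitz and comparable to $d$ in $\Omega$.

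The expression $\varrho q/(\varrho+q)$ is smooth, concave, and nondecreasing in both variables. Theorem 4.1(ii) therefore gives
$$
\mathcal Th_0\le-2(n-1)\varrho^2/(\varrho+q)^2\le-ch_0^2\quad\text{a.e. in }\Omega.
$$
Taylor's formula and $\varrho\ge\varrho_B$ show that $h_0$ satisfies the inequality in (c), with a fixed constant, whenever $R(x)\ge r$ and $p\in\Omega$.

Let $h=h_0*\eta_\varepsilon-t$, where $\eta_\varepsilon$ is a standard mollifier and $t\in(\sqrt\varepsilon,2\sqrt\varepsilon)$. For small $\varepsilon$ we have $\overline G\subset\Omega\cap\{d>\varepsilon\}$, so (b) and (c) follow by averaging. Since $\Omega$ is Lipschitz, $|\Omega\cap\{d<s\}|\le Cs$. Sard's theorem and the co-area formula then provide a value of $t$ for which (a) holds. $\square$

**4.3 Remark.** If $\partial\Omega$ is $C^2$ with positive mean curvature, we use a more familiar $h_0$. Near the boundary, $|D^2d(e,e)|\le C(1-(Dd\cdot e)^2)$ for unit vectors $e$. Hence $\mathcal T(d-\lambda d^2)\le-c<0$ in a collar, if $\lambda$ is large. Take a regularized minimum of $d-\lambda d^2$ and a small multiple of $q$, and extend it outside $\Omega$. This gives $h_0\in C^2_c(\mathbb R^n)$ and $b>0$ with
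$$
\{h_0>0\}=\Omega,\qquad\mathcal Th_0\le-2b\ \text{ on }\overline\Omega,\qquad h_0=d-\lambda d^2\ \text{ in }\Omega\text{ near }\partial\Omega.
$$
The same mollification yields the conclusion of Lemma 4.2 with $\mathcal C=\overline\Omega$ and $S=G$. Now $h\to h_0$ in $C^2$.

## 5. Gradient estimates for minimal graphs

In this section $(G,h,S)$ is $\Lambda$-admissible and $v$ is given by Theorem 2.2. We assume that, for some $k\ge1$,
$$
|D\gamma|\le k,\qquad|D\varphi|\le k,\qquad\{v=\varphi\}\subset S.\tag{5.1}
$$
Let $M\subset\mathbb R^{n+1}$ be the graph of $v$ over $\overline G$. Let $\Gamma$ be its part over the contact set, and $M_0=M\setminus(\Gamma\cup\partial M)$. We write $\nabla$, $\Delta_M$, $\nu$ and $A$ for the gradient, Laplacian, upward normal and second fundamental form of $M$. Functions on $\mathbb R^n$ are taken to be independent of $x_{n+1}$.

On $M_0$ we have $\Delta_Mh=\Delta h-D^2h(\nu,\nu)\le-h^2/\Lambda$ by (2.2). Put $W=\sqrt{1+|Dv|^2}$ and $w=2k/W$. Since $w$ is a multiple of $\nu_{n+1}$, it is a Jacobi field:
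$$
\mathcal Lw:=\Delta_Mw+|A|^2w=0\quad\text{on }M_0.
$$
On $\Gamma$ we have $Dv=D\varphi$. Moreover,
$$
|\nabla h|^2=(|Dh|^2+|Dh\wedge Dv|^2)/W^2,\tag{5.2}
$$
and $Dh\wedge Dv=Dh\wedge D\gamma$ on $\partial G$. Hence
$$
w>1\ \text{ on }\Gamma,\qquad|\nabla h|<\Lambda w\ \text{ on }\Gamma\cup\partial M.\tag{5.3}
$$
Finally, multiply $\operatorname{div}(Dv/W)\le0$ by $\min\{(t+1-v)^+,1\}$ and integrate by parts. This gives
$$
H^n(M\cap\{t\le x_{n+1}\le t+1\})\le|G|+H^{n-1}(\partial G)\le C.\tag{5.4}
$$

The next proof combines Bochner's formula with the Jacobi equation, an idea that goes back to Schoen and Yau [SY].

**5.1 Proposition.** *If $h(x_0)\ge\delta>0$, then $|Dv(x_0)|\le C(n,\Lambda,\delta)\,k$.*

*Proof.* We must bound $w_0=w(X_0)$ from below, where $X_0=(x_0,v(x_0))$. We may assume $w_0<1/2$. Constants depend only on $n,\Lambda,\delta$, and integrals are over $M$.

**Part 1. Replacing $h$ by a function with bounded Laplacian.** Choose a smooth open set $S'$ with $\{v=\varphi\}\subset S'\subset\subset S$. Let $M'$ be the graph over $\overline G\setminus S'$. On this smooth manifold with boundary, solve the linear obstacle problem
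$$
\max\{T-h,\ -\Delta_MT-2n\Lambda\}=0,\qquad T=h\ \text{ on }\partial M'.
$$
The solution lies in $W^{2,p}(M')$ for all $p<\infty$ [KS, Chapter IV]. Since $\Delta_MT=\Delta_Mh$ a.e. on $\{T=h\}$, the function $f=-\Delta_MT$ satisfies
$$
\min\{2n\Lambda,h^2/\Lambda\}\le f\le2n\Lambda.\tag{5.5}
$$
In particular $0\le T\le h$.

Let $x\in S$. Where $T<\pi_x$ we have $T<h$, and so $-\Delta_MT=2n\Lambda\ge-\Delta_M\pi_x$. The maximum principle gives $T\ge\pi_x$ on $M'$. Hence $T=h$ over $S\setminus S'$, and we extend $T$ by $h$ over $S'$. By (b) and (c), (5.5) then holds a.e. on $M_0$.

Put $Y=|\nabla T|$ and $Q=Y/w$. On $\partial M$ we have $Y\le|\nabla h|$, because $0\le T\le h$ and both functions vanish there. By (5.3), $\{Q\ge\Lambda\}$ is a compact subset of $M_0$.

**Part 2. An energy bound for $Q$.** For $N\ge1$ let $\eta=\exp(-|x_{n+1}-v(x_0)|/N)$. Then $|\nabla\eta|\le\eta/N$, and $\int\eta^2\le CN$ by (5.4). Testing $-\Delta_MT\ge0$ with $\eta^2(h-T)$ gives
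$$
\int\eta^2Y^2\le CN.\tag{5.6}
$$

On $M_0$, the Bochner and Gauss formulas give, in the sense of distributions,
$$
\operatorname{div}_M(\nabla^2T\,\nabla T+f\nabla T)=|\nabla^2T|^2-f^2-|A\nabla T|^2.
$$
Let $\theta\ge0$ have compact support in $M_0$ and lie in $W^{1,p}$ for all finite $p$. Since $|\nabla Y|\le|\nabla^2T|$,
$$
\int\theta(|\nabla Y|^2-|A|^2Y^2)+Y\nabla Y\cdot\nabla\theta\le\int\theta f^2+fY|\nabla\theta|.
$$
The Jacobi equation gives $\int\theta|A|^2Y^2=\int\nabla w\cdot\nabla(\theta wQ^2)$. Substituting this and $Y=wQ$, we find
$$
\int w^2\,\nabla Q\cdot\nabla(\theta Q)\le\int\theta f^2+fY|\nabla\theta|.
$$
The choice $\theta=\eta^2(1-\Lambda/Q)^+$ yields
$$
\int_{Q>\Lambda}\eta^2w^2|\nabla Q|^2\le\int_{Q>\Lambda}\eta^2f^2+\eta^2fw|\nabla Q|+2\eta|\nabla\eta|Y(w|\nabla Q|+f).
$$
By Young's inequality, (5.5) and (5.6),
$$
\int_{Q>\Lambda}\eta^2w^2|\nabla Q|^2\le CN.\tag{5.7}
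$$

**Part 3. $T$ has little energy where $Q$ is large.** Let $\zeta=\min\{1,N^{-2}\log^+(Q/\Lambda)\}$. Then $Y|\nabla\zeta|\le N^{-2}w|\nabla Q|$ on $\{Q>\Lambda\}$, and $\nabla\zeta=0$ a.e. elsewhere. Test $-\Delta_MT\ge0$ with $\zeta\eta^2e^{-T}$. Since $T$ is bounded, Young's inequality and (5.7) give
$$
\int\zeta\eta^2Y^2\le C\int\eta^2Y|\nabla\zeta|+C\int|\nabla\eta|^2\le\frac CN.\tag{5.8}
$$

**Part 4. $T$ has definite energy where $w$ is small.** Let $\mathcal B\subset\mathbb R^{n+1}$ be the ball about $X_0$ of radius $\min\{1,\delta/(2\Lambda)\}$. There $h\ge\delta/2$, so $f\ge c>0$ on $M_0\cap\mathcal B$.

The function $\sigma=(2-w/w_0)^+$ vanishes near $\Gamma$ and is subharmonic. It satisfies $\sigma\le2$ and $\sigma(X_0)=1$. The mean value inequality on minimal submanifolds [S, §17] uses minimality only on the support of the function, so it gives $\int_{\frac12\mathcal B}\sigma^2\ge c$.

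Let $\chi$ be $\sigma$ times a cutoff supported in $\mathcal B$ and equal to $1$ on $\frac12\mathcal B$. Caccioppoli's inequality and (5.4) give $\int|\nabla\chi|^2\le C$. Therefore
$$
c\le\int\chi^2f=2\int\chi\nabla\chi\cdot\nabla T\le C\Big(\int\chi^2Y^2\Big)^{1/2}.
$$

On the support of $\chi$ we have $\eta\ge e^{-1}$ and $w\le2w_0$. At each point there, either $\zeta=1$ or $Y\le2\Lambda e^{N^2}w_0$. By (5.8),
$$
c\le\int\chi^2Y^2\le C/N+Ce^{2N^2}w_0^2.
$$
Fixing $N$ sufficiently large bounds $w_0$ from below. $\square$

Near a $C^2$ boundary we can do better with a barrier. It is a regularized form of Weinberger's function $|\nabla h|^2+\text{const}\cdot h$ [W].

**5.2 Proposition.** *Suppose $\partial\Omega$ is $C^2$ with positive mean curvature, and take the triples of Remark 4.3. For all small $\varepsilon$,*
$$
|Dh\wedge Dv|+\sqrt h\,|Dv|\le C(\Omega)\,k\quad\text{in }G.
$$

*Proof.* Put $\kappa=\min\{b/n,1/2\}$, $\tau=\sqrt\kappa/(12n)$ and $F_0=(|\nabla h|^2+2\kappa h)^{1/2}$. By (5.2), it suffices to prove $F_0\le Cw$.

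Let $\beta\in(0,\tau/4]$ be a small number, to be fixed below. Take a smooth, compactly supported, signed kernel $J$ with integral one and vanishing first and second moments. Put $h_s=h*J_s+\beta^2s^2/2$. Since $D^2h_0$ is uniformly continuous, there is $s_0>0$ such that, for $0<s\le s_0$ and all small $\varepsilon$,
$$
\begin{gathered}
0\le h_s-h\le\beta^2s^2,\qquad|D(h_s-h)|\le\beta s,\\
|D^3h_s|\le\beta/s,\qquad\|D(h_s-h_0)\|_{C^1}\le\beta.
\end{gathered}\tag{5.9}
$$
We may assume that $\mathcal Th,\mathcal Th_s\le-b$ in $G$, and that $h_0=d-\lambda d^2$ with $|Dh_0|\ge1/2$ on $\mathcal N=M\cap\{h\le s_0^2\}$.

On $M_0\cap\mathcal N$, write
$$
F_s=(|\nabla h_s|^2+2\kappa h_s)^{1/2},\qquad f=-\Delta_Mh_s\ge b,\qquad Z=\nabla^2h_s+\kappa I.
$$
Then $F_s\nabla F_s=Z\nabla h_s$, so $|\nabla F_s|\le|Z|$. Bochner's formula reads
$$
\tfrac12\Delta_MF_s^2=|Z|^2+\kappa f-n\kappa^2-|A\nabla h_s|^2-\nabla f\cdot\nabla h_s.
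$$
As $A$ is trace-free, $|Ae|^2\le\frac{n-1}n|A|^2$ for unit vectors $e$. Hence
$$
\mathcal LF_s\ge\tfrac1n|A|^2F_s-|\nabla f|.
$$

In $\mathcal N$, the vector $Dd$ is an eigenvector of $D^2h_0$, and $|\nu-(\nu\cdot Dd)Dd|=|\nabla d|$. So for unit tangent vectors $e$,
$$
|D^2h_s(\nu,e)|\le C(|\nabla d|+\beta)\le C(F_s+\beta).
$$
Differentiating $f=D^2h_s(\nu,\nu)-\Delta h_s$ gives $|\nabla f|\le C\beta/s+C(F_s+\beta)|A|$. Since $F_s$ is bounded,
$$
\mathcal LF_s\ge\tfrac1{2n}|A|^2F_s-C(1+\beta/s+\beta^2/F_s),\tag{5.10}
$$
where $C$ is independent of $\beta$ and $s_0$.

On $\mathcal N$ define
$$
\phi_s=F_s-\tau(s+h/s),\qquad\phi=\sup_{0<s\le s_0}\phi_s.
$$
By (5.9), $|F_s-F_0|\le2\beta s\le\tau s/2$. Using $s=\sqrt h$ for the lower bound, we obtain
$$
\phi_s\le F_0-\tfrac\tau2(s+h/s),\qquad\tfrac12F_0\le F_0-3\tau\sqrt h\le\phi\le F_0.
$$
Thus $\phi$ is continuous. Where $h>0$, the supremum is attained at some $s$ with $s+h/s\le6\sqrt h$. For this $s$,
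$$
\tau(s+h/s)\le F_s/(2n),\qquad F_s\ge\sqrt\kappa\,s/6.
$$
At such a point of $M_0$, (5.10) gives
$$
\mathcal L\phi_s\ge(\tau b-C\beta)/s-C>0,
$$
provided first $\beta$ and then $s_0$ are chosen small enough.

If $\phi/w$ had a local maximum at a point of $M_0\cap\{h<s_0^2\}$, so would the corresponding $\phi_s/w$. Since $\mathcal Lw=0$, this would force $\mathcal L\phi_s\le0$ there. The maximum of $\phi/w$ over $\mathcal N$ is therefore attained on $\partial M\cup\Gamma\cup\{h=s_0^2\}$. There it is bounded, by (5.3) and Proposition 5.1. Outside $\mathcal N$, Proposition 5.1 applies directly. $\square$

## 6. Modulus of continuity of the solution

We pass to (1.1) by the usual approximation of level surfaces by steep minimal graphs.

**6.1 Lemma.** *Let $\Omega$ be mean convex, assume (H), and let $u$ solve (1.1). Suppose $g$ and $\psi$ have modulus $\omega$. For $L>0$ put*
$$
e(L)=\sup\{\omega(t)-Lt:0\le t\le\operatorname{diam}\Omega\}.
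$$
*There is a locally Lipschitz function $u_L$ on $\Omega$ such that*
$$
u_L\le u\le u_L+e(L),\qquad|Du_L|\le C_KL\ \text{ a.e. on each compact }K\subset\Omega.
$$
*If $\partial\Omega$ is $C^2$ with positive mean curvature, then in addition*
$$
|Dd\wedge Du_L|+\sqrt d\,|Du_L|\le CL\quad\text{a.e. in a fixed collar of }\partial\Omega.\tag{6.1}
$$
*The constants are independent of $L$.*

*Proof.* Apply Lemma 4.2 with $\mathcal C=\{u=\psi\}$, as (H) permits. If all of $\partial\Omega$ is $C^{1,1}$, take $\mathcal C=\overline\Omega$ instead. For (6.1), use the triples of Remark 4.3.

Define
$$
g_L(x)=\min_{y\in\partial\Omega}(g(y)+L|x-y|),\qquad\psi_L(x)=\min_{y\in\overline\Omega}(\psi(y)+L|x-y|).
$$
These functions are $L$-Lipschitz, and $\psi_L\le g_L$. With $e=e(L)$, we have $0\le g-g_L\le e$ on $\partial\Omega$ and $0\le\psi-\psi_L\le e$ on $\overline\Omega$. Lower the obstacle away from $\mathcal C$ by setting
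$$
\hat\psi=\psi_L-L(\operatorname{diam}\Omega)\min\{1,\operatorname{dist}(\cdot,\mathcal C)/r\}.
$$

Given $\delta>0$, choose smooth $\gamma,\varphi$, with gradients bounded by $CL$, such that
$$
g_L\le\gamma\le g_L+\delta,\qquad\hat\psi-\delta\le\varphi<\hat\psi.
$$
Take $\varepsilon<\delta$ so small that $g_L-\delta\le u\le g_L+e+\delta$ on $\partial G$.

Let $jV_j$ be the solution in Theorem 2.2 for the data $j\gamma$ and $j\varphi$. By the minimum principle, $V_j\ge\min_{\overline\Omega}g_L$, and this constant exceeds $\varphi$ on $G\setminus S$. So (5.1) holds with $k=CjL$ for large $j$. Proposition 5.1 then gives $|DV_j|\le C(t)L$ on $\{h\ge t\}$, uniformly in $j,\delta,\varepsilon$.

By (b), there is $\lambda$, independent of $j$, such that $\mathcal T(\lambda h\pm\gamma)\le0$ in $G$. By (2.2), $j(\gamma\pm\lambda h)$ are barriers for the minimal surface equation, and the upper one lies above $j\varphi$. Hence $|V_j-\gamma|\le\lambda h$. A subsequence of $V_j$ therefore converges uniformly on $\overline G$ to a locally Lipschitz function $V\ge\varphi$, with $V=\gamma$ on $\partial G$.

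Let $\tilde V\ge\varphi$ be a continuous $BV_{\rm loc}$ function equal to $V$ outside a compact subset of $G$. Let $\eta\in C_c^\infty(G)$, $0\le\eta\le1$, equal $1$ near that set. The function $V_j$ minimizes $\int\sqrt{j^{-2}+|DV_j|^2}$ above $\varphi$. Comparison with $\eta\tilde V+(1-\eta)V_j$ gives
$$
\int\eta|DV_j|\le\int\eta\,d\|D\tilde V\|+\int|D\eta||V-V_j|+|G|/j.
$$
In the limit, $V$ has least variation among such competitors. By (2.1), it is a supersolution in $G$ and a subsolution in $\{V>\varphi\}$.

We claim that
$$
V-2\delta\le u\le V+e+\delta\quad\text{in }G.
$$
Both inequalities hold on $\partial G$. Where the first fails, $V>\psi>\varphi$, so $V$ is a subsolution. Where the second fails, $u>\psi$: indeed, on $\{u=\psi\}$ we have $u\le\hat\psi+e\le V+\delta+e$. Theorem 3.1 now proves both inequalities.

Let $\delta\to0$, and take for $u_L$ a locally uniform subsequential limit of the functions $V$. The gradient bounds persist. In the $C^2$ case the bound of Proposition 5.2 persists too, since it is convex in the gradient and $h\to h_0$ in $C^1$. This gives (6.1). $\square$

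**6.2 Theorem.** *Let $\Omega$ be a bounded, mean convex Lipschitz domain, assume (H), and let $u$ solve (1.1). If $g$ and $\psi$ have modulus $\omega$, then for each compact $K\subset\Omega$,*
$$
|u(x)-u(y)|\le C\,\omega(|x-y|)\qquad(x,y\in K).
$$
*The constant depends only on $\Omega$, $K$ and the set $\{u=\psi\}$. It depends only on $\Omega$ and $K$ if $\partial\Omega$ is $C^{1,1}$ or there is no obstacle.*

*Proof.* Let $t=|x-y|>0$; we may assume $\omega(t)>0$. The points can be joined, within a fixed compact subset of $\Omega$, by a path of length at most $Ct$. By Lemma 6.1,
$$
|u(x)-u(y)|\le CLt+e(L).
$$
Take $L=\omega(t)/t$. Concavity and monotonicity of $\omega$ give $e(L)\le\omega(t)$. $\square$

**6.3 Theorem.** *Let $\partial\Omega$ be $C^2$ with positive mean curvature, and let $g$ and $\psi$ have modulus $\omega$. Then the solution of (1.1) satisfies (1.4), with $C=C(\Omega)$. In particular, if $g,\psi\in C^{0,\alpha}$, then*
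$$
|u(x)-u(y)|\le\frac{C\,|x-y|^\alpha}{(d(x)+d(y)+|x-y|)^{\alpha/2}},
$$
*and $u$ is of class $C^{0,\alpha}$ on the sets $\{d=s\}$, uniformly in $s\ge0$.*

*Proof.* Parametrize a collar by $(p,s)\mapsto p+s^2\mathbf n(p)$, where $p\in\partial\Omega$ and $\mathbf n$ is the inner normal. By (6.1), the gradient of $u_L$ in these coordinates is at most $CL$. Together with the interior bound, this gives
$$
|u_L(x)-u_L(y)|\le CLt,\qquad t=|x-y|+\big|\sqrt{d(x)}-\sqrt{d(y)}\big|.
$$
Take $L=\omega(t)/t$ as before. $\square$

The last theorem follows the barrier and translation method of [SWZ] and [ZZ], with $\varrho$ in place of $d$.

**6.4 Theorem.** *Let $\Omega$ be a bounded Lipschitz domain whose boundary has mean curvature at least $a>0$. Let $g$ and $\psi$ have moduli $\omega_g$ and $\omega_\psi$, and let $u$ solve (1.1). Then*
$$
|u(x)-u(y)|\le C\big(\omega_g(|x-y|^{1/2})+\omega_\psi(|x-y|)\big)\quad\text{on }\overline\Omega,
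$$
*where $C=C(n,a,\operatorname{diam}\Omega)$. In particular, (1.2) holds.*

*Proof.* Fix $y\in\partial\Omega$ and put $\Theta=|x-y|^2+4(n-1)\varrho/a$. By Theorem 4.1, $\mathcal T\Theta\le0$. So $\Theta$ is a supersolution, and hence so is
$$
\Xi=\omega_g(2\sqrt\Theta)+\omega_\psi(a\Theta).
$$
On $\partial\Omega$ we have $|g-g(y)|\le\Xi$. In $\Omega$, passing to a nearest boundary point gives
$$
\psi(x)\le g(y)+\omega_g(2|x-y|)+\omega_\psi(d(x))\le g(y)+\Xi(x).
$$
Theorem 3.1 yields $|u-g(y)|\le\Xi$. Since $\Theta\le C|x-y|$, the desired estimate holds when one of the two points lies on $\partial\Omega$. Denote its right side by $\bar\omega(|x-y|)$, where we take $C\ge1$.

For $\xi\in\mathbb R^n$, we now have $u(\cdot+\xi)\le u+\bar\omega(|\xi|)$ on the boundary of $\Omega\cap(\Omega-\xi)$. Where this fails inside,
$$
u(x+\xi)>\psi(x)+\omega_\psi(|\xi|)\ge\psi(x+\xi),
$$
so $u(\cdot+\xi)$ is a subsolution there. Theorem 3.1 completes the proof. $\square$

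## 7. Examples

None of these examples needs an obstacle. Each uses the fact that a continuous monotone function of $x\cdot e$ solves (1.1) for its own boundary values. The first two are of the kind used in [SWZ].

**1. The interior modulus is optimal.** The function $u=\omega((x_1-c)^+)$ has boundary values with modulus $\omega$. It has no better modulus at interior points of $\{x_1=c\}$.

**2. The square root in (1.4) is needed at every boundary point.** Let $\Omega$ be as in Theorem 6.3, fix $y\in\partial\Omega$, and take $g=\omega(|\cdot-y|)$. On $\partial\Omega$ we have $(x-y)\cdot\mathbf n(y)\le C|x-y|^2$. For small $c>0$, the subsolution $\omega\big(c\sqrt{((x-y)\cdot\mathbf n(y))^+}\big)$ therefore lies below $g$ on $\partial\Omega$. By Theorem 3.1, for small $t>0$,
$$
u(y+t\mathbf n(y))-u(y)\ge\omega(c\sqrt t).
$$

**3. Mean convexity cannot be omitted from Theorem 6.2.** For odd $m\ge3$, let
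$$
\Omega=\{x\in\mathbb R^2:(x_1-x_2^{1/m})^2+x_2^2<1\},\qquad u=x_2^{1/m}.
$$
Near $(\pm1,0)$ the boundary has the regular parametrization $\tau\mapsto(\tau\pm\sqrt{1-\tau^{2m}},\tau^m)$, along which $u=\tau$. Thus the boundary and the boundary values are real analytic. Yet the solution $u$ has Hölder exponent exactly $1/m$ at the origin.

## References

[A] B. Andrews, *Noncollapsing in mean-convex mean curvature flow*, Geom. Topol. 16 (2012), 1413–1418.

[BDG] E. Bombieri, E. De Giorgi and E. Giusti, *Minimal cones and the Bernstein problem*, Invent. Math. 7 (1969), 243–268.

[D] S. Dweik, *Hölder regularity of the solution to the least gradient problem with nonhomogeneous term*, CVGMT preprint 7874.

[DS] S. Dweik and F. Santambrogio, *$L^p$ bounds for boundary-to-boundary transport densities, and $W^{1,p}$ bounds for the BV least gradient problem in 2D*, arXiv:1805.00769.

[F] F. Forstnerič, *Every smoothly bounded $p$-convex domain in $\mathbb R^n$ admits a $p$-plurisubharmonic defining function*, arXiv:2111.08113.

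[FM] M. Fotouhi and A. Moradifam, *General least gradient problems with obstacle*, arXiv:1904.07487.

[Ge] C. Gerhardt, *Hypersurfaces of prescribed mean curvature over obstacles*, Math. Z. 133 (1973), 169–185.

[Gi] E. Giusti, *Minimal Surfaces and Functions of Bounded Variation*, Birkhäuser, 1984.

[HL] F. R. Harvey and H. B. Lawson, Jr., *$p$-convexity, $p$-plurisubharmonicity and the Levi problem*, arXiv:1111.3895.

[KP] R. S. Kulkarni and U. Pinkall, *A canonical metric for Möbius structures and its applications*, Math. Z. 216 (1994), 89–129.

[KS] D. Kinderlehrer and G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press, 1980.

[LLL] R. T. Lewis, J. Li and Y. Y. Li, *A geometric characterization of a sharp Hardy inequality*, arXiv:1103.5429.

[S] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[SWZ] P. Sternberg, G. Williams and W. P. Ziemer, *Existence, uniqueness, and regularity for functions of least gradient*, J. Reine Angew. Math. 430 (1992), 35–60.

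[SY] R. Schoen and S.-T. Yau, *Harmonic maps and the topology of stable hypersurfaces and manifolds with non-negative Ricci curvature*, Comment. Math. Helv. 51 (1976), 333–341.

[W] H. F. Weinberger, *Remark on the preceding paper of Serrin*, Arch. Rational Mech. Anal. 43 (1971), 319–320.

[ZZ] W. P. Ziemer and K. Zumbrun, *The obstacle problem for functions of least gradient*, arXiv:math/9811042.
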